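# A short proof of hydrostatic stability for the 2D Boussinesq equations with horizontal dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Wu, Xu and Zhu proved that the hydrostatic equilibrium of the Boussinesq system with horizontal dissipation on $\mathbb T\times\mathbb R$ is stable in $H^2$, and that the oscillating part of a small perturbation decays exponentially in $H^1$. We give a short, self-contained proof with explicit constants, including existence and uniqueness. A single integration by parts in the periodic variable controls every nonlinear term in the $H^2$ energy identity, and shows that the $H^2$ norm is a Lyapunov function near the equilibrium. As a by-product, we obtain a uniform $H^2$ bound for data of any size.

## 1. Introduction

Let $\Omega=\mathbb T\times\mathbb R$ with $\mathbb T=\mathbb R/\mathbb Z$. Let $\nu,\kappa>0$ and $\mu=\min\{\nu,\kappa\}$. A perturbation $(u,\theta)$ of the hydrostatic equilibrium (velocity $0$, temperature $x_2$) satisfies

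$$
\begin{cases}
\partial_t u+u\cdot\nabla u=-\nabla p+\nu\,\partial_1^2u+\theta e_2,\\
\partial_t\theta+u\cdot\nabla\theta+u_2=\kappa\,\partial_1^2\theta,\\
\nabla\cdot u=0 .
\end{cases}
$$

Write $U=(u_1,u_2,\theta)$, and call $U$ *solenoidal* if $\nabla\cdot u=0$. Let $\mathbb P$ act as the Leray projection on the first two components and as the identity on the third. The system becomes

$$
\partial_tU=\mathbb P\,(LU-u\cdot\nabla U),\qquad LU=\big(\nu\,\partial_1^2u+\theta e_2,\ \kappa\,\partial_1^2\theta-u_2\big). \tag{1}
$$

A *global solution* is a solenoidal $U\in L^\infty_{\rm loc}([0,\infty);H^2)\cap C([0,\infty);L^2)$ that satisfies (1) in the sense of distributions.

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and use the inner products $\langle f,g\rangle_{H^k}=\sum_{|\alpha|\le k}\int_\Omega\partial^\alpha f\cdot\partial^\alpha g$. The horizontal mean, the oscillation and the dissipation are

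$$
\bar f=\int_{\mathbb T}f\,dx_1,\qquad \widetilde f=f-\bar f,\qquad \mathcal D(U)=\nu\|\partial_1u\|_{H^2}^2+\kappa\|\partial_1\theta\|_{H^2}^2 .
$$

**Theorem 1.** *Let $U_0\in H^2(\Omega)$ be solenoidal with $\|U_0\|_{H^2}\le\mu/100$. Then (1) has a unique global solution with $U(0)=U_0$. For all $t\ge0$ it satisfies*

$$
\|U(t)\|_{H^2}^2+\int_0^t\mathcal D(U)\,d\tau\le\|U_0\|_{H^2}^2, \tag{2}
$$

$$
\|\widetilde U(t)\|_{H^1}\le e^{-\mu t/2}\,\|\widetilde U_0\|_{H^1}. \tag{3}
$$

### Previous results

With unspecified constants, Theorem 1 is due to Dong, Wu, Xu and Zhu [5].

Estimate (2) gives their stability theorem [5, Theorem 1.1] with $C_0=1$, for every $\varepsilon\le\mu/100$.

Estimate (3) is their decay theorem [5, Theorem 1.2]. In terms of sums of norms it gives

$$
\|\widetilde u(t)\|_{H^1}+\|\widetilde\theta(t)\|_{H^1}\le\sqrt2\,\big(\|u_0\|_{H^1}+\|\theta_0\|_{H^1}\big)e^{-\mu t/2}. \tag{4}
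$$

The arXiv version of [5] states this bound with prefactor $1$, although its energy inequalities, like ours, control the sum of squares. The appendix shows that the sum of norms does need a prefactor larger than $1$.

The proof in [5] is the only one we know. It rests on a horizontal Poincaré inequality and on versions of the anisotropic triple-product inequality of Cao and Wu [2]. It treats the $L^2$, $H^1$ and $H^2$ levels separately, using the vorticity. The nonlinear terms are split into fourteen integrals, and eight of these are expanded again into means and oscillations. The resulting 34 pieces feed a bootstrap argument. Decay requires a second series of such estimates.

For related systems with horizontal dissipation, global existence was proved by Danchin and Paicu [4] and by Larios, Lunasin and Titi [7]. On $\mathbb R^2$, Wu, Yan and Zhu [8] recently proved stability for small data in $H^{14}\cap W^{3,1}$ by dispersive methods. For the Navier–Stokes equations with horizontal viscosity, uniform $H^2$ bounds were obtained in [6] on $\mathbb T\times\mathbb R$, and by Cao and Guo [1] for arbitrary data in a periodic channel.

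### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. Every nonlinear term in the $H^2$ energy identity has the form $\int\partial_1f\,g\,h$. It contains one horizontal derivative, and two are needed to absorb it into the dissipation. The identity

$$
\int_\Omega\partial_1f\;g\,h=-\int_\Omega\widetilde f\;\partial_1(gh)
$$

supplies the second derivative without losing the first, because $\widetilde f$ is still controlled by $\partial_1f$. All terms can therefore be treated at once. The stability estimate needs no vorticity, no triple-product inequality, no separate lower-order estimates and no expansion of products into means and oscillations.

The idea of using the horizontal Poincaré inequality comes from [5]. Trading $\partial_2u_2$ for $-\partial_1u_1$ and taking suprema in the vertical variable are standard in anisotropic fluid problems; see [3]. We construct solutions by Friedrichs' classical method. No result from the cited papers is used.

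Our nonlinear estimate is slightly stronger than Theorem 1 requires, and this lets us remove the smallness assumption from the uniform bound. To our knowledge the following result is new. It is proved in Section 4 and is not needed for Theorem 1.

**Theorem 2.** *For every solenoidal $U_0\in H^2(\Omega)$, system (1) has a unique global solution with $U(0)=U_0$. If $\|U_0\|_{H^1}\le R$, then*

$$
\|U(t)\|_{H^2}^2+\int_0^t\mathcal D(U)\,d\tau\le K(R,\nu,\kappa)\,\|U_0\|_{H^2}^2\qquad\text{for all }t\ge0 .
$$

*Moreover, $\|\widetilde U(t)\|_{H^1}\to0$ as $t\to\infty$.*

## 2. The nonlinear term

For a scalar or vector function $f\in H^1(\Omega)$, let

$$
[f](x_2)=\|f(\cdot,x_2)\|_{L^2(\mathbb T)},\qquad\text{so that}\qquad \int_{\mathbb R}[f]^2\,dx_2=\|f\|^2 .
$$

The fundamental theorem of calculus, once in each variable, gives

$$
\sup_{x_1}|\widetilde f|\le\int_{\mathbb T}|\partial_1f|\,dx_1\le[\partial_1f], \tag{H}
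$$

$$
\sup_{x_2}\,[f]^2\le2\|f\|\,\|\partial_2f\|\le\|f\|^2+\|\partial_2f\|^2 . \tag{V}
$$

Since averaging commutes with derivatives, (H) implies $\|\widetilde f\|_{H^k}\le\|\partial_1f\|_{H^k}$.

In the rest of this section all functions belong to $H^\infty=\bigcap_kH^k(\Omega)$. Write $\partial_1f=\partial_1\widetilde f$, integrate by parts, and apply (H) and Cauchy–Schwarz in $x_1$. This gives

$$
\Big|\int_\Omega\partial_1f\;g\,h\Big|=\Big|\int_\Omega\widetilde f\;\partial_1(gh)\Big|\le\int_{\mathbb R}[\partial_1f]\,\Big([\partial_1g]\,[h]+[g]\,[\partial_1h]\Big)\,dx_2 . \tag{5}
$$

The same bound holds when two of the three factors are vectors joined by a dot product.

**Lemma 3.** *If $U=(u,\theta)\in H^\infty$ is solenoidal, then*

$$
|\langle u\cdot\nabla U,U\rangle_{H^2}|\le44\,\|U\|_{H^2}\|\partial_1U\|_{H^1}\|\partial_1U\|_{H^2}, \tag{6}
$$

$$
|\langle u\cdot\nabla U,\widetilde U\rangle_{H^1}|\le3\,\|U\|_{H^2}\|\partial_1U\|_{H^1}^2 . \tag{7}
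$$

*Proof of (6).* Incompressibility gives $\int(u\cdot\nabla\partial^\alpha U)\cdot\partial^\alpha U=0$. By the Leibniz rule, $\langle u\cdot\nabla U,U\rangle_{H^2}$ is therefore a sum of integrals

$$
I=\int_\Omega\partial^\beta u_j\;\partial_j\partial^\gamma U\cdot\partial^{\beta+\gamma}U,\qquad j\in\{1,2\},\quad\beta\ne0,\quad|\beta|+|\gamma|\le2 .
$$

Counted with multiplicity, there are $2\sum_{|\alpha|\le2}(2^{|\alpha|}-1)=22$ of them.

If $j=1$, the second factor is an $x_1$-derivative. If $j=2$, the first factor is one, because

$$
\nabla u_2=\partial_1(u_2,-u_1). \tag{8}
$$

Thus $I=\pm\int\partial_1f\,g\,h$, where $h=\partial^{\beta+\gamma}U$, and $f,g$ are derivatives of $U$ or of its components. Their orders satisfy $\operatorname{ord}g\ge1$ and $\operatorname{ord}f+\operatorname{ord}g\le2$.

Apply (5), and use (V) to take one factor of each product out of the integral:

- If $\operatorname{ord}f=0$, use $[\partial_1f]\le\|\partial_1U\|_{H^1}$.
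- Otherwise $\operatorname{ord}f=\operatorname{ord}g=1$. Use $[g]\le\|U\|_{H^2}$ and $[\partial_1g]\le\|\partial_1U\|_{H^2}$.

In both cases, Cauchy–Schwarz in $x_2$ on the two remaining factors gives $|I|\le2\|U\|_{H^2}\|\partial_1U\|_{H^1}\|\partial_1U\|_{H^2}$. ∎

*Proof of (7).* Put $V=\widetilde U$ and $G=|V|^2+|\nabla V|^2$. Since $\partial_2\bar u_2=-\overline{\partial_1u_1}=0$ and $\bar u_2\in L^2(\mathbb R)$, we have $\bar u_2=0$. Hence $u_2=V_2$ and

$$
u\cdot\nabla U=u\cdot\nabla V+V_2\,\partial_2\bar U .
$$

The Leibniz rule and $\int u\cdot\nabla G=0$ now give

$$
|\langle u\cdot\nabla U,V\rangle_{H^1}|\le\int_\Omega\big(|\nabla u|+|\partial_2\bar U|\big)\,G+\int_{\mathbb R}|\partial_2^2\bar U|\,[V]\,[\partial_2V]\,dx_2 .
$$

By (V) and (H) respectively,

$$
\int_{\mathbb T}\big(|\nabla u|+|\partial_2\bar U|\big)\,dx_1\le2[\nabla U]\le2\|U\|_{H^2},\qquad\int_{\mathbb R}\sup_{x_1}G\,dx_2\le\|\partial_1U\|_{H^1}^2 .
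$$

So the first integral is at most $2\|U\|_{H^2}\|\partial_1U\|_{H^1}^2$. By (V) and Cauchy–Schwarz, the second is at most $\|U\|_{H^2}\|V\|_{H^1}^2\le\|U\|_{H^2}\|\partial_1U\|_{H^1}^2$. ∎

## 3. Proof of Theorem 1

**Approximation.** The two coupling terms in $L$ cancel in every $H^k$ inner product, so

$$
-\langle LU,U\rangle_{H^k}=\nu\|\partial_1u\|_{H^k}^2+\kappa\|\partial_1\theta\|_{H^k}^2\ge\mu\|\partial_1U\|_{H^k}^2 . \tag{9}
$$

Let $S_N$ be the sharp Fourier cutoff to $\{\xi\in2\pi\mathbb Z\times\mathbb R:|\xi|\le N\}$, and consider

$$
\partial_tU=\mathbb PS_N(LU-u\cdot\nabla U),\qquad U(0)=S_NU_0 . \tag{10}
$$

This is an ODE with a locally Lipschitz right side in the space $X_N=\mathbb PS_NL^2\subset H^\infty$, on which all Sobolev norms are equivalent. By (9) its solution $U_N$ has nonincreasing $L^2$ norm, so it is global.

The projection $\mathbb PS_N$ is self-adjoint in every $H^k$ and commutes with horizontal averaging. It therefore drops out when we test (10) against $U_N$ or $\widetilde U_N$. We omit the index $N$ in the next two steps.

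**Stability.** Test (10) against $U$ in $H^2$. By (6) and (9),

$$
\frac d{dt}\|U\|_{H^2}^2+2\mathcal D(U)\le88\,\|U\|_{H^2}\|\partial_1U\|_{H^1}\|\partial_1U\|_{H^2}\le\frac{88}{\mu}\,\|U\|_{H^2}\,\mathcal D(U). \tag{11}
$$

Thus $\frac d{dt}\|U\|_{H^2}^2+\mathcal D(U)\le0$ as long as $\|U\|_{H^2}\le\mu/88$. The norm starts at or below $\mu/100$, so it never reaches $\mu/88$. Integrating gives (2) for $U_N$.

**Decay.** Test (10) against $\widetilde U$ in $H^1$. Means are orthogonal to oscillations, and $L$ commutes with averaging. Hence (7), (9) and (H) give

$$
\frac12\frac d{dt}\|\widetilde U\|_{H^1}^2\le-\big(\mu-3\|U\|_{H^2}\big)\|\partial_1U\|_{H^1}^2\le-\frac\mu2\,\|\widetilde U\|_{H^1}^2 .
$$

This gives (3) for $U_N$.

**Uniqueness and convergence.** This step uses only an $H^2$ bound, and no smallness. Let $U$ and $U^*$ be solenoidal and bounded by $M$ in $H^2$ on $[0,T]$. Suppose they satisfy (1) with errors $r,r^*\in L^\infty(0,T;L^2)$ added to the right side.

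The difference $W=U-U^*$ is Lipschitz in time with values in $L^2$, and

$$
u\cdot\nabla U-u^*\cdot\nabla U^*=(u-u^*)\cdot\nabla U+u^*\cdot\nabla W .
$$

The last term is orthogonal to $W$. By (H) and (V) we have $\sup_{x_1}|W|\le[W]+[\partial_1W]$ and $[\nabla U]\le M$, so

$$
\int_\Omega|\nabla U|\,|W|^2\le M\,\|W\|\,\big(\|W\|+\|\partial_1W\|\big).
$$

Test the equation for $W$ against $W$ in $L^2$ and absorb $\|\partial_1W\|$ using (9). The result is

$$
\frac d{dt}\|W\|^2\le C(M,\mu)\,\|W\|^2+\|r-r^*\|^2 . \tag{12}
$$

With $r=r^*=0$, Grönwall's inequality gives uniqueness.

The approximation $U_N$ satisfies (1) with error $r_N=\mathbb P(1-S_N)(u_N\cdot\nabla U_N)$. By the Sobolev embedding $H^2\subset L^\infty\cap W^{1,4}$,

$$
\|r_N\|\le N^{-1}\|u_N\cdot\nabla U_N\|_{H^1}\le CM^2/N .
$$

Since $S_NU_0\to U_0$, inequality (12) shows that $(U_N)$ is Cauchy in $C([0,T];L^2)$ for every $T$. The sequence is bounded in $H^2$, so it converges to a limit $U$ in $C([0,T];H^1)$, and weakly in $H^2$ at each time.

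Consequently $u_N\cdot\nabla U_N\to u\cdot\nabla U$ in $C([0,T];L^2)$, and $U$ solves (1). Estimates (2) and (3) pass to the limit by weak lower semicontinuity. This proves Theorem 1. ∎

## 4. Data of any size: proof of Theorem 2

By the last step of Section 3, existence, uniqueness and the stated bound follow once that bound is proved for the solutions $U=U_N$ of (10), uniformly in $N$. Below, $K$ denotes constants that depend only on $R,\nu,\kappa$.

The first inequality in (11) and Young's inequality give

$$
\frac d{dt}\|U\|_{H^2}^2+\mathcal D(U)\le\frac{44^2}{\mu}\,(a^2+b^2)\,\|U\|_{H^2}^2,\qquad a=\|\partial_1u\|_{H^1},\quad b=\|\partial_1\theta\|_{H^1}.
$$

By Grönwall's inequality, it suffices to show $\int_0^\infty(a^2+b^2)\,dt\le K$. We start from the $L^2$ energy inequality

$$
\|U(t)\|^2+2\mu\int_0^t\|\partial_1U\|^2\,d\tau\le R^2 . \tag{13}
$$

**Velocity.** The vorticity $\omega=\partial_1u_2-\partial_2u_1$ satisfies

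$$
\partial_t\omega+S_N(u\cdot\nabla\omega)=\nu\,\partial_1^2\omega+\partial_1\theta .
$$

By (H), $\int\omega\,\partial_1\theta=-\int\widetilde\theta\,\partial_1\omega\le\|\partial_1\theta\|\,\|\partial_1\omega\|$. Therefore

$$
\frac d{dt}\|\omega\|^2+\nu\|\partial_1\omega\|^2\le\nu^{-1}\|\partial_1\theta\|^2 .
$$

Since $\|\omega\|=\|\nabla u\|$ and $\|\partial_1\omega\|=\|\nabla\partial_1u\|$, this and (13) give

$$
\sup_{t\ge0}\|u\|_{H^1}^2+\int_0^\infty a^2\,dt\le K . \tag{14}
$$

**Temperature.** Let $y=\|\theta\|_{H^1}$. Then

$$
\frac12\frac d{dt}y^2+\kappa b^2=-\langle u_2,\theta\rangle_{H^1}-\sum_{j,k=1}^2I_{jk},\qquad I_{jk}=\int_\Omega\partial_ku_j\,\partial_j\theta\,\partial_k\theta .
$$

Since $\bar u_2=0$, we have $|\langle u_2,\theta\rangle_{H^1}|=|\langle\widetilde u_2,\widetilde\theta\rangle_{H^1}|\le ab$.

For $j=2$, (8), (5) and (V) give $|I_{2k}|\le2aby$.

For $j=1$, apply (5) with $f=\theta$. By (V), $\sup_{x_2}[\partial_1\theta]$ is bounded both by $b$ and by $(2b\,\|\partial_1\theta\|)^{1/2}$. With (14) this yields

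$$
|I_{1k}|\le\sup_{x_2}[\partial_1\theta]\,\big(ay+\|u\|_{H^1}\,b\big)\le aby+K\|\partial_1\theta\|^{1/2}b^{3/2}.
$$

By Young's inequality,

$$
\frac d{dt}y^2+\kappa b^2\le K\big(a^2y^2+a^2+\|\partial_1\theta\|^2\big).
$$

Now (13), (14) and Grönwall's inequality give $\int_0^\infty b^2\,dt\le K$. This proves the uniform bound.

**Convergence of the oscillation.** Let $U$ now be the solution of (1). The uniform $H^2$ bound shows that $\partial_tU$ is bounded in $L^2$, so $\|\widetilde U\|^2$ is Lipschitz on $[0,\infty)$. It is also integrable, because $\|\widetilde U\|^2\le\mu^{-1}\mathcal D(U)$. Hence it tends to zero, and so does $\|\widetilde U\|_{H^1}^2\le C\|\widetilde U\|\,\|U\|_{H^2}$. ∎

## Appendix. The prefactor in (4) cannot be 1

Let $4\pi^2\nu<1$. Take $\theta_0=0$ and $u_0=\nabla^\perp\big(\phi(x_2)\sin2\pi x_1\big)$ with $0\ne\phi\in C_c^\infty(\mathbb R)$. Stretching $\phi$ makes the ratio $\|u_{0,2}\|_{H^1}/\|u_0\|_{H^1}$ tend to $1$, so we may assume it exceeds $4\pi^2\nu$. Multiplying $\phi$ by a constant then makes $\|U_0\|_{H^2}$ as small as we wish.

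The field

$$
Z=\Big(\frac{u_0}{\|u_0\|_{H^1}},\ -\frac{u_{0,2}}{\|u_{0,2}\|_{H^1}}\Big)
$$

is smooth and solenoidal, and $\bar Z=0$. The function $\ell(t)=\langle U(t),Z\rangle_{H^1}$ is $C^1$ and satisfies

$$
\ell(t)\le\|\widetilde u(t)\|_{H^1}+\|\widetilde\theta(t)\|_{H^1},\qquad\ell(0)=\|u_0\|_{H^1}.
$$

The term $u_0\cdot\nabla U_0$ has only the horizontal frequencies $0$ and $\pm4\pi$, so it is orthogonal to $Z$. Therefore

$$
\ell'(0)=\langle LU_0,Z\rangle_{H^1}=\|u_{0,2}\|_{H^1}-4\pi^2\nu\,\|u_0\|_{H^1}>0 .
$$

Hence $\|\widetilde u(t)\|_{H^1}+\|\widetilde\theta(t)\|_{H^1}>\|u_0\|_{H^1}+\|\theta_0\|_{H^1}$ for small $t>0$. So the decay estimate with prefactor $1$ has to be stated for the combined norm, as in (3).

## References

[1] C. Cao and Y. Guo, *On the two-dimensional Navier–Stokes equations with horizontal viscosity*, arXiv:2507.02775.

[2] C. Cao and J. Wu, *Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion*, Adv. Math. 226 (2011), 1803–1822.

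[3] J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, *Fluids with anisotropic viscosity*, M2AN Math. Model. Numer. Anal. 34 (2000), 315–335.

[4] R. Danchin and M. Paicu, *Global existence results for the anisotropic Boussinesq system in dimension two*, Math. Models Methods Appl. Sci. 21 (2011), 421–457.

[5] B. Dong, J. Wu, X. Xu and N. Zhu, *Stability and exponential decay for the 2D anisotropic Boussinesq equations with horizontal dissipation*, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 116; arXiv:2009.13445.

[6] B. Dong, J. Wu, X. Xu and N. Zhu, *Stability and exponential decay for the 2D anisotropic Navier–Stokes equations with horizontal dissipation*, J. Math. Fluid Mech. 23 (2021).

[7] A. Larios, E. Lunasin and E. S. Titi, *Global well-posedness for the 2D Boussinesq system with anisotropic viscosity and without heat diffusion*, J. Differential Equations 255 (2013), 2636–2654.

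[8] J. Wu, M. Yan and N. Zhu, *Stability for the Boussinesq equations with horizontal dissipation near the hydrostatic balance on $\mathbb R^2$*, arXiv:2607.19071.
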